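\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fi}{\varphi}
\newcommand{\se}{\subseteq}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\DX}[1]{\langle #1\rangle}
\newcommand{\VD}{\blacklozenge}
\newcommand{\VB}{\blacksquare}
\newcommand{\BP}{{\boxplus}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\SV}{\mathbf{S5}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\CPDL}{\mathsf{CPDL}}
\newcommand{\PTL}{\mathsf{PTL}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vd}{\operatorname{vd}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsf{#1}\ }

\title{Axiomatizing products of modal logics\\ with the transitive closure modality}
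\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the axiomatization problem for the products of propositional dynamic
logic (PDL) and of the logics of common knowledge with $\bK_m$ and $\SV_m$.
The products with $\SV_m$ are axiomatized by the commutativity and
Church--Rosser axioms. For the products with $\bK_m$ these axioms are
incomplete. In the presence of tests, one more scheme gives completeness.
Without tests, there is no axiomatization in finitely many variables, and we
give an explicit infinite one. All these products have the finite model
property. The positive results hold over every Horn logic that admits definable
filtration. We also show that the product of linear temporal logic with $\bK_m$
is not finitely axiomatizable.
\end{abstract}

\section*{Introduction}

This paper is about two-dimensional modal logics in which one dimension carries
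a transitive closure modality.

Products are a standard way of combining action or time with knowledge, or with
a description logic~\cite{GKWZ}. Every product validates the commutativity and
Church--Rosser axioms. Gabbay and Shehtman~\cite{GS} proved that nothing else is
needed if both components are Horn axiomatizable. Transitive closure is not
first-order definable, so their theorem does not apply to $\PDL$, to its version
with converse $\CPDL$, to the logics of common knowledge, or to the linear
temporal logic $\PTL$.

The products of these logics with $\bK_m$ and with $\SV_m$ are known to be
decidable; see Wolter~\cite{Wolter} and \cite[Ch.~6]{GKWZ}. Axioms have been
found for the product of $\PDL$ with unimodal $\SV$ (Schmidt and
Tishkovsky~\cite{ST}, see also \cite[Ch.~6]{GKWZ}) and for $\PTL\times\SV_m$
(Halpern, van der Meyden and Vardi~\cite{HMV}). The axiomatization of the
products with $\bK_m$, and of the dynamic and common knowledge logics with
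$\SV_m$ for $m\ge2$, was left open in~\cite{GKWZ}. As far as we know, it has
remained open, even for $\PDL\times\bK$.

Our starting point is the method of Kikot, Shapirovsky and Zolin~\cite{KSZ}:
if a filtration is \emph{definable}, then Segerberg's induction axiom can be
applied to a formula that defines the set of reachable classes. In
Section~\ref{S:filt} we adapt it to products, where one has to reach
\emph{sequences} of classes. In Section~\ref{S:compl} we observe that such
sequences are definable if the second component is $\SV_m$, and we find axioms
that make up for the lack of definability in the case of $\bK_m$. This gives
completeness and the finite model property. In Section~\ref{S:nfa} we prove that
in the latter case infinitely many new axioms are needed.

Several other ingredients are borrowed. The use of the induction axiom goes back
to Segerberg~\cite{Seg} and to Kozen and Parikh~\cite{KP}. Our towers are a
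variant of the quasimodels of~\cite{Wolter,GKWZ}, the $k$-trees of~\cite{HMV},
and Shehtman's filtration via bisimulation~\cite{Sh}. Horn closures are used as
in~\cite{GS}. The closest negative results are those of Kurucz and
Marcelino~\cite{KM}, on $\mathbf{K4.3}\times\bK$ and related products with a
linearly ordered component, and of Fern\'andez-Duque~\cite{FD}, on dynamic
topological logic.

\section{Preliminaries}\label{S:prelim}

For the basic notions of modal logic we refer to~\cite{BRV}.
Fix $n,m\ge1$ and an alphabet $\Sigma=\{a_1,\dots,a_n\}$, and put
$\Sigma^\pm=\Sigma\cup\{a^-\mid a\in\Sigma\}$. Throughout, $a$ ranges
over~$\Sigma$, $e$ over $\Sigma^\pm$, and $i$ over $\{1,\dots,m\}$.
\emph{Formulas} and \emph{programs} are given by
\[
\Fi::=\bot\mid p\mid\Fi\to\Fi\mid\DX\alpha\Fi\mid\VD_i\Fi,
\qquad
\alpha::=e\mid\Fi?\mid\alpha\cup\alpha\mid\alpha\circ\alpha\mid\alpha^+ .
\]
The dual modalities are $[\alpha]$ and $\VB_i$. The \emph{vertical depth}
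$\vd(\Fi)$ is the nesting depth of the operators $\VD_i$ in~$\Fi$, including
those inside tests. A program $\alpha$ is a regular expression whose symbols are
letters $e$ and tests; it denotes a set $\|\alpha\|$ of nonempty words. By
Kleene's theorem, every nonempty regular set of nonempty words is denoted by a
program built from the symbols that occur in it.

A \emph{language} $\Pi$ is a set of programs of one of two kinds. The
\emph{full} languages are the set of all programs and the set of all programs
without letters~$a^-$. A \emph{test-free} language is a set of programs without
tests that contains $\Sigma$ and is closed under subprograms. When $\Pi$ is
fixed, formulas use only programs from~$\Pi$.

A \emph{$\Sigma$-frame} is a structure $(W,(R_a)_{a\in\Sigma})$. We put
$R_{a^-}=R_a^{-1}$ and define $R_w$, for a word $w$ over $\Sigma^\pm$, by
composition. A \emph{path} is a sequence $x_0e_1x_1\dots e_lx_l$, $l\ge0$, with
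$x_{j-1}R_{e_j}x_j$. Suppose it is known which tests hold at which points. The
path is an \emph{$\alpha$-path} if $\|\alpha\|$ contains a word
$t_0e_1t_1\dots e_lt_l$, where $t_j$ is a possibly empty sequence of tests that
hold at~$x_j$. A \emph{frame} is a $\Sigma$-frame with further relations
$S_1,\dots,S_m$. In a model on a frame, $\VD_i$ is interpreted by $S_i$, and
$\DX\alpha\Fi$ is true at $x$ if some $\alpha$-path leads from $x$ to a point
where $\Fi$ is true. We require \emph{p-morphisms} to satisfy the back and forth
conditions for all $R_e$ and $S_i$; thus they preserve truth in every language.

A \emph{logic} in $\Pi$ is a normal modal logic with the modalities $\DX\alpha$
($\alpha\in\Pi$) and $\VD_i$ that contains all formulas of its language of the
following forms (substitution also acts inside tests):
\[
\begin{array}{l@{\qquad}l}
\DX{\alpha\cup\beta}\Fi\lra\DX\alpha\Fi\lor\DX\beta\Fi, &
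\DX\alpha(\Fi\lor\DX{\alpha^+}\Fi)\to\DX{\alpha^+}\Fi,\\[2pt]
\DX{\alpha\circ\beta}\Fi\lra\DX\alpha\DX\beta\Fi, &
[\alpha^+](\Fi\to[\alpha]\Fi)\to([\alpha]\Fi\to[\alpha^+]\Fi),\\[2pt]
\DX{\psi?}\Fi\lra\psi\land\Fi, &
\Fi\to[a]\DX{a^-}\Fi\land[a^-]\DX a\Fi.
\end{array}
\]
The second formula on the right is the \emph{induction axiom}. Together with
necessitation, it gives, for every logic~$\Lambda$:
\begin{equation}\tag{Ind}
\text{if }\ (\Fi\lor\psi\to[\alpha]\psi)\in\Lambda,\ \text{ then }\
(\Fi\to[\alpha^+]\psi)\in\Lambda .
\end{equation}
A logic has the \emph{finite model property} (FMP) if it is the set of formulas
valid in some class of finite frames.

A \emph{Horn logic} is a normal logic $L$ with the modalities $\DX a$ only,
axiomatized by formulas $\DX u[a]p\to[w]p$, where $u,w\in\Sigma^*$, and
seriality axioms $\DX a\top$. The former express the inclusions
$R_u^{-1}\circ R_w\se R_a$. The \emph{$L$-closure} $F^L$ of a $\Sigma$-frame $F$
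has the least relations $R^L_a\supseteq R_a$ that satisfy these inclusions. It
is obtained by iterating composition, converse and union. Hence
\begin{equation}\label{E:closure}
R^L_a=\textstyle\bigcup\{R_w\mid w\in X_a\},\quad
\text{for a set $X_a\se(\Sigma^\pm)^*$ that depends only on $L$.}
\end{equation}

The \emph{product} of $(U,(R_a)_a)$ and $(V,(S_i)_i)$ is the frame on
$U\times V$ in which $R_a$ acts on the first coordinate and $S_i$ on the second,
the other coordinate being fixed. Let $L$ be a Horn logic and let $L'$ be
$\bK_m$ or $\SV_m$. We consider three logics in~$\Pi$.
\begin{itemize}
\item The \emph{product} $L^\Pi\times L'$ consists of the formulas valid in all
products of an $L$-frame and an $L'$-frame.
\item The \emph{commutator} $[L^\Pi,L']$ is axiomatized by $L$, $L'$, and the
formulas $\DX\alpha\VD_ip\lra\VD_i\DX\alpha p$ and
$\VD_i[\alpha]p\to[\alpha]\VD_ip$, for all $\alpha\in\Pi$ without tests.
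\item The logic $L^\Pi\ltimes L'$ is axiomatized by $L$, $L'$, and the formulas
$\DX a\VD_ip\to\VD_i\DX ap$ and $\VD_i[a]p\to[a]\VD_ip$.
\end{itemize}
Clearly, $L^\Pi\ltimes L'\se[L^\Pi,L']\se L^\Pi\times L'$. For $L=\bK_n$ and a
full language, $L^\Pi$ stands for $\PDL$ or $\CPDL$. If $\Pi$ consists of one
union for each nonempty subset of $\Sigma$ and the transitive closures of these
unions, then $L^\Pi$ stands for the common knowledge logic~$L^C$.

The \emph{canonical frame} $M_\Lambda$ of a consistent logic $\Lambda$ consists
of the maximal $\Lambda$-consistent sets, with the usual relations $R_a$
and~$S_i$. For $e\in\Pi$, we have $\DX e\psi\in x$ iff $\psi$ belongs to an
$R_e$-successor of~$x$, and similarly for~$\VD_i$. However, a formula
$\DX{\alpha^+}\psi\in x$ need not be witnessed by a path. The axioms listed for
$L^\Pi\ltimes L'$ are Sahlqvist formulas. So, if $\Lambda$ contains this logic,
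then $M_\Lambda$ validates $L$ and~$L'$, and
\begin{equation}\label{E:com}
R_e\circ S_i\se S_i\circ R_e\qquad\text{for all }e\in\Sigma^\pm
\end{equation}
(compositions are read from left to right).

\section{Filtration}\label{S:filt}

A set of formulas is \emph{closed} if it is closed under subformulas (including
the formulas in tests) and under the steps
\[
\DX{\alpha\cup\beta}\psi\mapsto\DX\alpha\psi,\ \DX\beta\psi;\qquad
\DX{\alpha\circ\beta}\psi\mapsto\DX\alpha\DX\beta\psi;\qquad
\DX{\alpha^+}\psi\mapsto\DX\alpha\psi,\ \DX\alpha\DX{\alpha^+}\psi.
\]
The closure of a finite set is finite~\cite{FL}. Below, $\Gamma$ is a finite
closed set.

\begin{definition}[Coherent frame]
A \emph{$\Gamma$-labelled frame} is a $\Sigma$-frame in which every point $b$
has a label $\lambda(b)=x\cap\Gamma$, where $x$ is a maximal consistent set of
some logic. A test $\psi?$ with $\psi\in\Gamma$ holds at $b$ if
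$\psi\in\lambda(b)$. The frame is \emph{coherent} if $bR_ec$,
$\psi\in\lambda(c)$ and $\DX e\psi\in\Gamma$ imply $\DX e\psi\in\lambda(b)$.
\end{definition}

\begin{lemma}[Soundness of paths]\label{L:sound}
Suppose that, in a coherent $\Gamma$-labelled frame, an $\alpha$-path leads from
$b$ to~$c$. If $\psi\in\lambda(c)$ and $\DX\alpha\psi\in\Gamma$, then
$\DX\alpha\psi\in\lambda(b)$.
\end{lemma}
\begin{proof}
This is standard; see Appendix~\ref{A:sound}.
\end{proof}

\subsection{Definable filtration and the induction axiom}

For a finite set of formulas $\Phi$, identify the points of $M_\Lambda$ that
contain the same members of~$\Phi$. The \emph{minimal filtration}
$M_\Lambda/\Phi$ is the $\Sigma$-frame on the classes, where $bR_ac$ iff $xR_ay$
for some $x\in b$ and $y\in c$. Each class $b$ is defined by a formula~$\chi_b$,
a conjunction of members of $\Phi$ and their negations. If $\Gamma\se\Phi$, the
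class of $x$ gets the label $x\cap\Gamma$, and the resulting frame is coherent.
Its $L$-closure may fail to be coherent, and for this reason we need the
following notion from~\cite{KSZ}.

\begin{definition}[ADF]
A Horn logic $L$ \emph{admits definable filtration} (ADF) if, for every model on
an $L$-frame $(W,(R_a)_a)$ and every finite subformula-closed set $\Delta$ of
formulas in the language of~$L$, there are a finite set $\Psi\supseteq\Delta$ of
such formulas and an $L$-frame $(W/{\sim_\Psi},(\widehat R_a)_a)$ such that:
\begin{itemize}
\item $xR_ay$ implies $\widehat x\,\widehat R_a\,\widehat y$;
\item $\widehat x\,\widehat R_a\,\widehat y$, $y\models\psi$ and
$\DX a\psi\in\Delta$ imply $x\models\DX a\psi$.
\end{itemize}
Here $\sim_\Psi$ is agreement on $\Psi$, and $\widehat x$ is the class of~$x$.
\end{definition}

The logics $\bK$, $\mathbf T$, $\mathbf{K4}$, $\mathbf{S4}$, $\mathbf{KD45}$,
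$\SV$ and all their fusions are Horn logics with ADF; see \cite[Sect.~4]{RS} and
\cite[Sect.~2]{KSZ}.

\begin{lemma}[Coherent closure]\label{L:adf}
Let $L$ be a Horn logic with ADF and $\Lambda\supseteq L$ a consistent logic.
There is a finite set $\Phi\supseteq\Gamma$ such that, for every finite
$\Phi'\supseteq\Phi$, the $\Gamma$-labelled frame $(M_\Lambda/\Phi')^L$ is
coherent.
\end{lemma}
\begin{proof}
As in~\cite{KSZ}, take a variable $q_\psi$ for each $\psi\in\Gamma$. Let
$\sigma$ substitute $\psi$ for $q_\psi$ and $\bot$ for the other variables. Make
a variable $p$ true at $x\in M_\Lambda$ iff $p^\sigma\in x$. Then any formula
$\chi$ in the language of $L$ is true at $x$ iff $\chi^\sigma\in x$. Apply ADF
to this model and to the subformulas of all $\DX aq_\psi$ and
$\DX a\neg q_\psi$. We obtain a set $\Psi$ and an $L$-frame~$\widehat F$. Put
$\Phi=\Gamma\cup\Psi^\sigma$.

The natural map $M_\Lambda/\Phi'\to\widehat F$ preserves the relations. Since
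$\widehat F$ is its own $L$-closure, it also preserves the relations $R_a^L$,
by~\eqref{E:closure}. Let the class of $x$ be $R^L_a$-related to the class
of~$y$, so that $\widehat x\,\widehat R_a\,\widehat y$. If
$\DX a\psi\in\Gamma$ and $\psi\in y$, then $\DX a\psi\in x$. Now let
$\DX{a^-}\psi\in\Gamma$ and $\psi\in x$. If $\DX{a^-}\psi\notin y$, then
$\DX a\neg\DX{a^-}\psi\in x$, contrary to the axiom
$\psi\to[a]\DX{a^-}\psi$.
\end{proof}

The next lemma is a version of the lemma on the induction axiom and minimal
filtration in \cite[Sect.~3]{KSZ}. We allow the defining formulas to overlap.

\begin{lemma}[Induction lemma]\label{L:ind}
Let $P$ be a finite $\Sigma$-frame with a $\Lambda$-consistent formula $\chi_s$
for each $s\in P$, and write $\chi_Y=\bigvee_{s\in Y}\chi_s$. Assume that
\begin{equation}\label{E:step}
(\chi_s\to[e]\chi_{R_e(s)})\in\Lambda\qquad
\text{for all $s\in P$ and $e\in\Sigma^\pm\cap\Pi$.}
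\end{equation}
Say that $\psi$ \emph{holds} at $s$ if $(\chi_s\to\psi)\in\Lambda$, and that
$\psi$ is \emph{decided} if at each point either $\psi$ or $\neg\psi$ holds. Let
$\psi$ and the tests of $\alpha\in\Pi$ be decided. If $\chi_s\land\DX\alpha\psi$
is $\Lambda$-consistent, then some $\alpha$-path leads from $s$ to a point where
$\psi$ holds.
\end{lemma}
\begin{proof}
Let $Y\alpha$ be the set of ends of the $\alpha$-paths that start in~$Y$. We
show by induction on $\alpha$ that $(\chi_Y\to[\alpha]\chi_{Y\alpha})\in\Lambda$
for all $Y\se P$. For letters, this is~\eqref{E:step}. For a test, it holds
because the test is decided. Union and composition are immediate from their
axioms. For $\alpha^+$, put $Z=Y\alpha^+$. Then $(Y\cup Z)\alpha\se Z$, so
$\chi_Y\lor\chi_Z\to[\alpha]\chi_Z$ is in~$\Lambda$, and (Ind) applies.

It follows that $\DX\alpha(\psi\land\chi_{\{s\}\alpha})$ is consistent. Hence
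$\psi\land\chi_t$ is consistent for some $t\in\{s\}\alpha$, and $\psi$ holds
at~$t$.
\end{proof}

Note that every minimal filtration $M_\Lambda/\Phi$ satisfies~\eqref{E:step}.

\subsection{Towers of filtrations}

Fix a Horn logic $L$ and $L'\in\{\bK_m,\SV_m\}$.

\begin{definition}[Tower]
A \emph{$\Gamma$-tower of height $d$} consists of disjoint finite (possibly
empty) $\Gamma$-labelled frames $F_0,\dots,F_d$ and relations $\to_i$ from $F_k$
to $F_{k+1}$, for $k<d$, such that:
\begin{itemize}
\item[\textsf{(T1)}] each $F_k^L$ is coherent, and $F_0$ validates the seriality
axioms of~$L$;
\item[\textsf{(T2)}] if $bR_ec$ and $b\to_ib'$, then $b'R_ec'$ and $c\to_ic'$
for some~$c'$;
\item[\textsf{(T3)}] if $b\in F_k$, $k<d$, and $\VD_i\psi\in\Gamma$, then
$\VD_i\psi\in\lambda(b)$ iff $\psi\in\lambda(b')$ for some $b'$ with
$b\to_ib'$;
\item[\textsf{(T4)}] if $L'=\SV_m$ and $\VD_i\psi\in\Gamma$, then
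$\psi\in\lambda(b)$ implies $\VD_i\psi\in\lambda(b)$, and $b\to_ib'$ implies
that $\lambda(b)$ and $\lambda(b')$ agree on~$\VD_i\psi$.
\end{itemize}
A \emph{thread} of length $k$ is a sequence $s=(b_0,i_1,b_1,\dots,i_k,b_k)$ with
$b_j\in F_j$ and $b_{j-1}\to_{i_j}b_j$. If $L'=\SV_m$, we also require
$i_j\ne i_{j+1}$. The threads form a $\Gamma$-labelled frame~$P$: we put
$\lambda(s)=\lambda(b_k)$, and $sR_at$ iff $t=(c_0,i_1,c_1,\dots,i_k,c_k)$ with
$b_jR_ac_j$ for all~$j$. The tower is \emph{saturated} if, whenever
$\DX\alpha\psi\in\lambda(s)$, some $\alpha$-path in $P$ leads from $s$ to a
thread whose label contains~$\psi$.
\end{definition}

By a \emph{fan} we mean a structure $(V,(S_i)_i)$ with a root such that every
edge goes from the root to another point. A single irreflexive point is a fan.

\begin{lemma}[From towers to products]\label{L:tower}
Suppose that a saturated $\Gamma$-tower of height $d$ has a point $b_0\in F_0$
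with $\Fi\in\lambda(b_0)$, where $\vd(\Fi)\le d$. Then $\Fi$ is satisfiable in
the product of an $L$-frame and an $L'$-frame~$V$, and in a finite p-morphic
image of this product. If $L'=\bK_m$ and $F_k$ is empty for all $k\ge2$, then
$V$ is a fan.
\end{lemma}
\begin{proof}
The finite model is built on the threads, and the product is its unravelling.
The details are in Appendix~\ref{A:tower}.
\end{proof}

Now let $L$ have ADF and let $\Lambda\supseteq L^\Pi\ltimes L'$ be consistent.
The \emph{canonical $\Gamma$-tower} of height $d$ is defined downwards from~$d$.
Take $\Phi$ from Lemma~\ref{L:adf} and put
\[
\Phi_d=\Phi,\qquad
\Phi_k=\Phi\cup\{\VD_i\chi_{b'}\mid b'\in F_{k+1},\ 1\le i\le m\},\qquad
F_k=M_\Lambda/\Phi_k .
\]
Classes from different levels are regarded as distinct. Let $b\to_ib'$ iff some
member of $b$ has an $S_i$-successor in~$b'$. By the choice of~$\Phi_k$,
\emph{every} member of $b$ then has one.

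This is a tower. Indeed, \textsf{(T1)} follows from Lemma~\ref{L:adf} and the
preservation of seriality under quotients, and \textsf{(T3)} and \textsf{(T4)}
are inherited from~$M_\Lambda$. For \textsf{(T2)}, take $x\in b$ and $y\in c$
with $xR_ey$, and $x'\in b'$ with $xS_ix'$. By~\eqref{E:com} for the converse
of~$e$, there is $y'$ with $yS_iy'$ and $x'R_ey'$. Let $c'$ be its class.

Moreover, every thread $(b_0,i_1,\dots,i_k,b_k)$ has a \emph{realization}: a
sequence $x_0S_{i_1}x_1\dots S_{i_k}x_k$ with $x_j\in b_j$.

\begin{lemma}[Saturation implies completeness]\label{L:crit}
Let $L$ be a Horn logic with ADF and
$L^\Pi\ltimes L'\se\Lambda\se L^\Pi\times L'$. If all canonical towers of
$\Lambda$ are saturated, then $\Lambda=L^\Pi\times L'$, and $\Lambda$ has the
FMP.
\end{lemma}
\begin{proof}
Let $\Fi$ be $\Lambda$-consistent and let $\Gamma$ be its closure. Apply
Lemma~\ref{L:tower} to the canonical $\Gamma$-tower of height $\vd(\Fi)$. It
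shows that $\Fi$ is satisfiable in a finite frame that validates
$L^\Pi\times L'$.
\end{proof}

\section{Completeness for products}\label{S:compl}

In this section, $L$ is a Horn logic with ADF. Lemma~\ref{L:ind} provides
witnessing paths in each $F_k$ separately. What we have to show is that they can
be chosen in all levels at once.

\subsection{Products with $\SV_m$}

\begin{theorem}[Completeness, the case of $\SV_m$]\label{T:S5}
For every language $\Pi$,
\[
L^\Pi\times\SV_m\ =\ [L^\Pi,\SV_m]\ =\ L^\Pi\ltimes\SV_m ,
\]
and this logic has the FMP.
\end{theorem}
\begin{proof}
Let $\Lambda=L^\Pi\ltimes\SV_m$. For the threads of a canonical tower, put
\[
\chi_{(b_0)}=\chi_{b_0},\qquad \chi_{(s,i,b)}=\chi_b\land\VD_i\chi_s .
\]
The relations $S_i$ are symmetric, so $\chi_s\in x$ iff $x$ is the last point of
a realization of~$s$. In particular, $\chi_s$ is consistent. The members of
$\Gamma$ are decided, and those that hold at $s$ form~$\lambda(s)$.

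Let us check~\eqref{E:step}. Taking converses in~\eqref{E:com}, we get
$S_i\circ R_e\se R_e\circ S_i$ for all~$e$. Let $x_0,\dots,x_k$ realize $s$, and
let $x_kR_ey_k$. We successively find $y_{k-1},\dots,y_0$ such that $x_jR_ey_j$
and $y_jS_{i_{j+1}}y_{j+1}$. These points realize a thread $t$ with $sR_et$, and
$\chi_t\in y_k$.

By Lemma~\ref{L:ind}, the tower is saturated, and Lemma~\ref{L:crit} applies.
\end{proof}

\subsection{Products with $\bK_m$}

In $\bK_m$ a point does not see its predecessors, and the formulas $\chi_s$ are
not available. We shall use tests instead. Let $\alpha^{(i)}$ be the regular
expression $\alpha$ with each symbol $\psi?$ replaced by $(\VD_i\psi)?$.
Consider the scheme
\begin{equation}\tag{Lift}
\VD_i\DX\alpha\Fi\ \to\ \DX{\alpha^{(i)}}\VD_i\Fi .
\end{equation}
It is valid in products: if $vS_iv'$, then the copy in $U\times\{v\}$ of an
$\alpha$-path in $U\times\{v'\}$ is an $\alpha^{(i)}$-path.

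\begin{theorem}[Completeness, the case of $\bK_m$]\label{T:K}
For a full language $\Pi$,
\[
L^\Pi\times\bK_m\ =\ (L^\Pi\ltimes\bK_m)+\mathrm{(Lift)},
\]
and this logic has the FMP.
\end{theorem}
\begin{proof}
\textsc{Idea:} the witnessing paths in $F_k$ form a regular set. Since the
classes are definable, this set is described by a program with tests, and
(Lift) passes this program on to level $k-1$.

\textsc{Formally}, let $\Lambda$ be the logic on the right, and take a canonical
tower of~$\Lambda$. A test from $\Phi_k$ is evaluated at a thread of length $k$
by means of its last component. We prove the following statement.

\step{Claim.} \emph{Let $x_0,\dots,x_k$ realize a thread $s$, and let the tests
of $\alpha\in\Pi$ belong to~$\Phi_k$. If $\DX\alpha\top\in x_k$, then some
$\alpha$-path in $P$ starts at~$s$.}
\smallskip

Applied to the programs $\alpha\circ\psi?$, where $\DX\alpha\psi\in\lambda(s)$,
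the Claim gives saturation. The theorem then follows by Lemma~\ref{L:crit}.

We use induction on~$k$, for all programs at once. For $k=0$, apply
Lemma~\ref{L:ind} to~$F_0$. Let $k>0$ and $s=(s',i,b)$.

\step{(1)} Let $X$ be the set of all words
\begin{equation}\label{E:word}
\chi_{c_0}?\ e_1\ \chi_{c_1}?\ \dots\ e_l\ \chi_{c_l}?
\end{equation}
such that $c_0e_1c_1\dots e_lc_l$ is an $\alpha$-path in $F_k$ and $c_0=b$. The
set $X$ is regular: a finite automaton can remember the current class and
simulate an automaton for~$\|\alpha\|$. It is nonempty, by Lemma~\ref{L:ind}
for~$F_k$. As $\Pi$ is full, $X=\|\beta\|$ for some $\beta\in\Pi$ whose tests
are of the form $\chi_c?$ with $c\in F_k$.

\step{(2)} We show that $\DX\beta\top\in x_k$. Let $\Psi$ be the closure of
$\Phi_k\cup\{\DX\beta\top\}$. By Lemma~\ref{L:ind}, some $\alpha$-path in
$M_\Lambda/\Psi$ starts at the class of~$x_k$. Its image in $F_k$ is an
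$\alpha$-path that starts at~$b$. Hence the path in $M_\Lambda/\Psi$ is also a
$\beta$-path. Since $M_\Lambda/\Psi$ is a coherent $\Psi$-labelled frame,
Lemma~\ref{L:sound} gives $\DX\beta\top\in x_k$.

\step{(3)} Thus $\VD_i\DX\beta\top\in x_{k-1}$, and
$\DX{\beta^{(i)}}\top\in x_{k-1}$ by (Lift). The tests of $\beta^{(i)}$ belong
to~$\Phi_{k-1}$. By the induction hypothesis, there is a $\beta^{(i)}$-path
$s_0e_1s_1\dots e_ls_l$ in $P$ with $s_0=s'$. This means that, for some word
\eqref{E:word} in~$X$, the formula $\VD_i\chi_{c_j}$ holds at $s_j$ for
each~$j$. Hence the sequences $(s_j,i,c_j)$ are threads. They form an
$\alpha$-path in $P$, and it starts at $(s',i,b)=s$.
\end{proof}

For any language $\Pi$, the logic $L^\Pi\times\bK_m$ is a fragment of the
product in the language of all programs. So we obtain:

\begin{corollary}
For every language $\Pi$, the logic $L^\Pi\times\bK_m$ has the FMP.
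\end{corollary}

\subsection{Test-free languages}

Let $\gamma$ be the union of the letters in $\Sigma^\pm\cap\Pi$. Assume that
$\Pi$ is test-free and contains~$\gamma^+$. This covers the common knowledge
logics and the test-free versions of $\PDL$ and $\CPDL$.

Take any disjoint finite $\Sigma$-frames $F_0,\dots,F_k$, without labels, and
any relations $\to_i$ between consecutive frames. Define the $\Sigma$-frame $P$
of threads as before. Take a thread $s=(b_0,i_1,\dots,i_k,b_k)$ and a program
$\alpha\in\Pi$, and let $Y$ consist of the last components of the threads
reachable from $s$ by $\alpha$-paths. With a variable $p_b$ for each point~$b$,
and $p_Z=\bigvee_{b\in Z}p_b$, put
\[
\delta_j=\bigwedge_{b\in F_j}\Bigl(p_b\to
\bigwedge_{e\in\Sigma^\pm\cap\Pi}[e]p_{R_e(b)}\ \land
\bigwedge_{i}\ \bigwedge_{b'\in F_{j+1},\ b\not\to_ib'}\VB_i\neg p_{b'}\Bigr),
\qquad
\delta=\bigwedge_{j\le k}\VB_{i_1}\!\dots\VB_{i_j}\delta_j ,
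\]
where $F_{k+1}=\varnothing$. The corresponding \emph{thread axiom} is
\[
\delta\land[\gamma^+]\delta\land p_{b_0}\ \to\
\VB_{i_1}\bigl(p_{b_1}\to\dots\VB_{i_k}(p_{b_k}\to[\alpha]p_Y)\dots\bigr).
\]
For $k=0$, its conclusion is $[\alpha]p_Y$.

\begin{theorem}[Completeness without tests]\label{T:free}
For such $\Pi$, the logic $L^\Pi\times\bK_m$ is axiomatized over
$L^\Pi\ltimes\bK_m$ by the thread axioms.
\end{theorem}
\begin{proof}
To check validity, let the premise be true at a point $(u_0,v_0)$ of a product,
let $v_0S_{i_1}v_1\dots S_{i_k}v_k$ with $(u_0,v_j)\models p_{b_j}$, and let
$u_0e_1\dots e_lu_l$ be an $\alpha$-path. The first conjunct of $\delta_j$
yields a path $c^0_je_1\dots e_lc^l_j$ in $F_j$ such that $c_j^0=b_j$ and
$(u_r,v_j)\models p_{c^r_j}$. By the second conjunct, each
$(c^r_0,i_1,\dots,i_k,c^r_k)$ is a thread. Hence $c^l_k\in Y$ and
$(u_l,v_k)\models p_Y$.

For completeness, take a thread $s$ of a canonical tower, a realization
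$x_0,\dots,x_k$ of~$s$, and $\DX\alpha\psi\in\lambda(s)$. In the thread axiom
for $s$ and~$\alpha$, substitute $\chi_b$ for~$p_b$. Each $\delta_j$ becomes a
theorem, so $[\alpha]\chi_Y\in x_k$. Then $\psi\land\chi_Y$ is consistent, and
$\psi$ belongs to the label of a class in~$Y$. The tower is saturated, and
Lemma~\ref{L:crit} applies.
\end{proof}

\section{Products that are not finitely axiomatizable}\label{S:nfa}

\subsection{Dynamic and epistemic logics}

Write $\square$ for $[a_1\cup\dots\cup a_n]$ and $\BP$ for
$[(a_1\cup\dots\cup a_n)^+]$. Let $L_0$ be the Horn logic $\mathbf{KTB}$ if
$n=1$, and $\SV_n$ if $n\ge2$.

Fix $N\ge2$. A \emph{block} is an undirected graph that consists of two
vertices, the \emph{even} and the \emph{odd hub}, joined by $N$ internally
disjoint \emph{strands}, each with six edges. The \emph{chain} is the graph with
hubs $h_z$, $z\in\mathbb Z$, in which any two consecutive hubs are joined by a
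copy of the block; the hub $h_z$ is even or odd according to~$z$. In each
strand, the third edge from the even hub is called \emph{marked}. Give a vertex
colour $1$ or $2$ according to the parity of its distance from the hubs.

Let $G$ be the set of \emph{edges} of the block and $H$ the set of edges of the
chain. On both sets, $xE_cy$ means that $x$ and $y$ have the same end of
colour~$c$. These are equivalence relations with finite classes of size at least
two. If $n=1$, put $R_{a_1}=E_1\cup E_2$. Otherwise put $R_{a_1}=E_1$ and
$R_{a_j}=E_2$ for $j\ge2$. Then $G$ and $H$ are connected $L_0$-frames. The map
$\pi\colon H\to G$ that identifies all copies of the block sends each
$E_c$-class onto an $E_c$-class, so it is a p-morphism.

Let $\dist$ be the distance in $G$ with respect to $E_1\cup E_2$. We call $g$
and $g'$ \emph{far} from each other if $\dist(g,g')\ge4$.

\begin{lemma}[Keeping the distance]\label{L:far}
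\textbf{\upshape(a)} Distinct marked edges of the block are far.

\textbf{\upshape(b)} If $g,g'$ are far and $gR_ef$, then $g'R_ef'$ for some $f'$
far from~$f$.
\end{lemma}
\begin{proof}
The block has no cycles of length less than~$12$. Hence, if $g_0,\dots,g_l$ are
the consecutive edges of a walk without backtracking and $l\le5$, then
$\dist(g_0,g_l)=l$. Indeed, otherwise the end vertices of the walk are also
joined by a walk with at most $l$ edges, which gives a cycle of length at most
$2l+1$. For (a), use the walk through the even hub, with $l=5$.

(b) We may replace $R_e$ by~$E_c$. If $f$ is far from $g'$, take $f'=g'$.
Otherwise there is a shortest path $g,f,x,y,g'$ in~$G$. Its steps alternate
between $E_1$ and $E_2$, since these relations are transitive. The first step is
in $E_c$, so the last one is in~$E_{3-c}$. Take $f'\ne g'$ with $g'E_cf'$. Then
$f,x,y,g',f'$ form a walk without backtracking, and $\dist(f,f')=4$.
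\end{proof}

\begin{definition}[The structure $\fA_N$]
A valuation in $\fA_N$ assigns arbitrary subsets of the disjoint union
$G\sqcup H$ to the variables. Programs are interpreted by paths, as usual. Every
$\VD_i$ is interpreted by the operator
\begin{equation}\label{E:op}
\VD X=\{g\in G\mid X\cap\pi^{-1}(g)\text{ is infinite, or }
X\cap\pi^{-1}(g')\ne\varnothing\text{ for some $g'$ far from $g$}\}.
\end{equation}
\end{definition}

This operator preserves finite unions and the empty set. So, in any language,
the formulas valid in $\fA_N$ form a logic, and this logic contains~$L_0$. All
formulas $\VD_i\psi$ are false throughout~$H$.

Take variables $q$ and $p_g$, $g\in G$, and fix $g_0\in G$. Let
$B(g)=\{f\mid\dist(g,f)\le1\}$ and $D(g)=\{f\mid1\le\dist(g,f)\le2\}$. Put
\begin{align*}
\eta&=\bigwedge_{g\in G}\Bigl(p_g\to\square p_{B(g)}\land
\VB_1(p_g\to\neg q\land\square p_{B(g)})\land\VB_1\neg p_{D(g)}\Bigr),\\
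\theta_N&=\eta\land\BP\eta\land p_{g_0}\to\VB_1(p_{g_0}\to\BP\neg q).
\end{align*}

\begin{lemma}[A separating formula]\label{L:theta}
The formula $\theta_N$ is valid in every frame with
$S_1\circ R_a\se R_a\circ S_1$ for all~$a$, and in particular in every product.
It is not valid in~$\fA_N$.
\end{lemma}
\begin{proof}
Let the premise of $\theta_N$ be true at $x_0$, let $x_0S_1y_0$ with
$y_0\models p_{g_0}$, and let $y_0,\dots,y_l$ be a path along the
relations~$R_a$. There is a path $x_0,\dots,x_l$ with the same letters such that
$x_jS_1y_j$ for all~$j$, and $\eta$ is true at each~$x_j$. We claim that $x_j$
and $y_j$ satisfy a common variable~$p_g$. If this holds for $j<l$, then
$x_{j+1}\models p_f$ and $y_{j+1}\models p_{f'}$ for some $f,f'\in B(g)$. We
have $\dist(f,f')\le2$, and $f'\notin D(f)$ by $\eta$ at~$x_{j+1}$. So $f=f'$,
which proves the claim. Now $\eta$ at $x_l$ gives $y_l\models\neg q$.

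In $\fA_N$, interpret $p_g$ by $\{g\}\cup\pi^{-1}(g)$ and $q$ by a single point
of~$H$. A formula $\VB_1\psi$ is true at $g$ iff $\psi$ is true at all but
finitely many points of $\pi^{-1}(g)$, and at all points of $\pi^{-1}(g')$ for
$g'$ far from~$g$. Hence $\eta$ is true throughout~$G$. But $\BP\neg q$ is false
throughout~$H$, so $\theta_N$ is false at~$g_0$.
\end{proof}

\begin{lemma}[Formulas with few variables]\label{L:few}
Let $\Fi$ be a formula without tests and with at most $k$ variables, and let
$N>2^{6k}$. If $\Fi$ is satisfiable in $\fA_N$, then it is satisfiable in the
product of an $L_0$-frame and a fan.
\end{lemma}
\begin{proof}
\textsc{Idea:} in each block of the chain, two strands look alike. When a path
crosses one of them, we can pass from the first clause of~\eqref{E:op} to the
second.

\textsc{Formally}, fix a valuation that satisfies~$\Fi$. If $\Fi$ is true at a
point of~$H$, take the product of $H$ and the one-point fan. Assume that it is
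true at a point of~$G$. Let $\Gamma$ be the closure of~$\Fi$. For $y\in H$, let
$[y]$ be the set of points of $H$ that agree with $y$ on~$\Gamma$.

Let $F_0=G$, and let $F_1$ consist of the classes $[y]$, with $[y]R_a[y']$
whenever $yR_ay'$. Label the points by the members of $\Gamma$ true at them. Put
$g\to_ib$ iff $g\in\VD b$; we omit the index~$i$. Add empty frames until the
height is at least $\vd(\Fi)$. By Lemma~\ref{L:tower}, it suffices to show that
this is a saturated tower for $L_0$ and~$\bK_m$.

\step{(1)} \emph{This is a tower.} The frames $F_0$ and $F_1$ are coherent,
reflexive and symmetric, and $F_0$ is an $L_0$-frame. If $n\ge2$, the
$L_0$-closure of $F_1$ is obtained by taking transitive closures. In this case
the labels of $R_e$-related classes agree on each $\DX e\psi\in\Gamma$, so the
closure is coherent too. This proves \textsf{(T1)}. Condition \textsf{(T3)}
holds since $\VD$ preserves finite unions, depends only on the part of its
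argument in~$H$, and has values in~$G$.

For \textsf{(T2)}, let $gR_ef$ and $g\to b$. Suppose that $\pi(y)$ is far from
$g$ for some $y\in b$. By Lemma~\ref{L:far}(b), and since $\pi$ is a p-morphism,
$yR_ey'$ for some $y'$ with $\pi(y')$ far from~$f$. Then $bR_e[y']$ and
$f\to[y']$. Suppose instead that $b\cap\pi^{-1}(g)$ is infinite. Each of its
points has an $R_e$-successor in $\pi^{-1}(f)$. As every point of $H$ has
finitely many neighbours, there are infinitely many such successors. Infinitely
many of them lie in one class~$c$, and then $bR_ec$ and $f\to c$.

\step{(2)} \emph{Two ways of following a path.} Say that a path
$y_0e_1\dots e_ly_l$ in $H$ can be \emph{followed from}~$g$ if there is a path
$f_0e_1\dots e_lf_l$ in $G$ with $f_0=g$ and $f_j\to[y_j]$ for all~$j$. Call
$y\in H$ \emph{regular} if $[y]\cap\pi^{-1}(\pi(y))$ is infinite. There are
finitely many such intersections, so all but finitely many points are regular.
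A path can be followed from $g$ in each of these cases:
\begin{itemize}
\item[\textsf{(near)}] $g=\pi(y_0)$ and all $y_j$ are regular (take
$f_j=\pi(y_j)$);
\item[\textsf{(far)}] $g$ is far from $\pi(y_0)$ (choose $f_j$ far from
$\pi(y_j)$, by Lemma~\ref{L:far}(b)).
\end{itemize}

\step{(3)} \emph{The tower is saturated.} For threads of length $0$ this is
clear. Let $g\to b$ and $\DX\alpha\psi\in\lambda(b)$. Each point of $b$ starts
an $\alpha$-path in $H$ that ends in a point satisfying~$\psi$. We need one such
path that can be followed from~$g$. If $\pi(y)$ is far from $g$ for some
$y\in b$, use \textsf{(far)}.

Otherwise $b\cap\pi^{-1}(g)$ is infinite. Choose a point $y_0$ in it such that
its block and the two adjacent blocks contain only regular points. Take an
$\alpha$-path $y_0e_1\dots e_ly_l$ with $y_l\models\psi$. If it stays in these
three blocks, use \textsf{(near)}. If not, let $y_r$ be its first point outside
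them. The marked edges of a block separate its hubs in the chain. So, for some
$j<r$, the point $y_j$ is a marked edge of one of the two adjacent blocks. Call
this block~$Q$.

There are $2^{6k}$ ways to evaluate $k$ variables on a strand. Hence two
distinct strands $\mu,\nu$ of $Q$ carry the same valuation of the variables
of~$\Fi$. Any permutation of the strands of $Q$ is an automorphism of the
frame~$H$ that fixes $y_0$ and~$y_r$. Apply a suitable permutation to the
segment $y_0,\dots,y_r$, so that $y_j$ comes to lie on~$\mu$. Since $\alpha$ has
no tests, we still have an $\alpha$-path from $y_0$ to~$y_l$, and the points
$y_0,\dots,y_j$ are still regular.

By \textsf{(near)}, the segment $y_0,\dots,y_j$ can be followed from~$g$ by a
path that ends in~$\pi(y_j)$. Let $\tau$ exchange $\mu$ and~$\nu$. It preserves
the relations and the variables of~$\Fi$, so $[\tau y]=[y]$ for all $y\in H$. By
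Lemma~\ref{L:far}(a), $\pi(y_j)$ is far from $\pi(\tau y_j)$. So, by
\textsf{(far)}, the path $\tau y_j,\dots,\tau y_l$ can be followed
from~$\pi(y_j)$. The segment $y_j,\dots,y_l$ has the same classes and letters,
so it can be followed from $\pi(y_j)$ as well. Hence the whole path can be
followed from~$g$.
\end{proof}

\begin{theorem}[No axiomatization in finitely many variables]\label{T:nfa}
Let $\Pi$ be a test-free language that has the modality~$\BP$. Let $\Lambda$ be
a logic in $\Pi$ that contains $\bK_n^\Pi\times\bK_m$ and is valid in all
products of an $L_0$-frame and a fan. Then $\Lambda$ is not axiomatizable by
formulas with a bounded number of variables.
\end{theorem}
\begin{proof}
Suppose that each axiom has at most $k$ variables, and take $N>2^{6k}$. By
Lemma~\ref{L:few}, applied to the negations of the axioms, $\Lambda$ is valid
in~$\fA_N$. By Lemma~\ref{L:theta}, $\theta_N$ belongs to $\Lambda$ and is not
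valid in~$\fA_N$, a contradiction.
\end{proof}

In particular, finitely many schemes whose instances differ only in the choice
of programs cannot axiomatize~$\Lambda$.

\begin{corollary}
The product with $\bK_m$ of any of the following logics has no axiomatization in
finitely many variables: test-free $\PDL$ and $\CPDL$; $\bK_n^C$ and
$\mathbf T_n^C$, for $n\ge1$; $\mathbf{K4}_n^C$, $\mathbf{S4}_n^C$,
$\mathbf{KD45}_n^C$ and $\SV_n^C$, for $n\ge2$.
\end{corollary}

\begin{corollary}[Incomplete commutators]
Let $L\se L_0$ be a Horn logic and let $\Pi$ be any language that has~$\BP$.
Then $[L^\Pi,\bK_m]$ is Kripke incomplete. In particular,
$[\PDL,\bK_m]\ne\PDL\times\bK_m$, with or without tests.
\end{corollary}
\begin{proof}
The interaction axioms of the commutator have one variable and no tests. By
Lemma~\ref{L:few}, they are valid in~$\fA_{65}$, and so is~$L$. By
Lemma~\ref{L:theta}, $\theta_{65}$ is not in the commutator, although it is
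valid in all its frames.
\end{proof}

\subsection{Linear time}

The logic $\PTL\times\bK_m$ consists of the formulas with the operators
$\mathsf X$ (next), $\mathsf U$ (until) and $\VD_i$ that are valid in all
products of $(\mathbb N,<)$ and a $\bK_m$-frame. As usual, $\mathsf G$ means
`now and always'. An axiomatization may use modus ponens, substitution,
necessitation and replacement of equivalents.

\begin{theorem}[Linear time]\label{T:ptl}
$\PTL\times\bK_m$ is not finitely axiomatizable. The same holds for its fragment
with the temporal operators $\mathsf X$ and $\mathsf G$ only.
\end{theorem}
\begin{proof}
Define $\fB_N$ like $\fA_N$, but take $G=\mathbb Z/N\mathbb Z$ and
$H=\mathbb Z$, with the temporal operators interpreted along the successor
function. In~\eqref{E:op}, let $\pi$ be reduction modulo~$N$, and let `far' mean
`distinct'. The formulas valid in $\fB_N$ are closed under the above rules. The
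formula
\[
\mathsf G\bigwedge_{g\in G}\bigl(p_g\to\mathsf Xp_{g+1}\land
\VB_1(p_g\to\neg q\land\mathsf Xp_{g+1})\bigr)\land p_0
\ \to\ \VB_1(p_0\to\mathsf G\neg q)
\]
is valid in products, by induction on time. It is refuted in~$\fB_N$: interpret
$p_g$ by $\{g\}\cup\pi^{-1}(g)$ and $q$ by $\{0\}\se H$. The premise is then
true at $0\in G$, while $p_0\land\neg\mathsf G\neg q$ is true at all negative
multiples of~$N$.

It remains to show that a formula $\Fi$ with $k$ subformulas that is satisfiable
in~$\fB_N$, where $N>2^k$, is satisfiable in a product. Then any finite set of
valid formulas is valid in $\fB_N$ for large~$N$, and the theorem follows.

If $\Fi$ is true at a point of~$H$, use the one-point fan. Otherwise, define the
classes $[y]$ (for the subformulas of~$\Fi$) and regular points as in
Lemma~\ref{L:few}. A \emph{row} is a map $\rho$ from $\mathbb N$ to the classes
such that:
\begin{itemize}
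\item[\textsf{(a)}] for each $w$, there is $y$ with $\rho(w)=[y]$ and
$\rho(w+1)=[y+1]$;
\item[\textsf{(b)}] for some $c$, we have $\rho(w)=[w+c]$ for all large~$w$;
\item[\textsf{(c)}] $\pi(w)\in\VD\rho(w)$ for all~$w$.
\end{itemize}

\step{Claim.} \emph{If $u\in\mathbb N$, $b$ is a class and $\pi(u)\in\VD b$,
then $\rho(u)=b$ for some row~$\rho$.}
\smallskip

If $b$ contains some $y\not\equiv u\pmod N$, put $\rho(w)=[w+y-u]$. Otherwise
$b$ contains infinitely many $y\equiv u$. Choose one such that all integers from
$y-N$ to $y+N$ are regular, and put $c=y-u$. There are fewer than $N$ classes.
So we find $x\ne x'$ in $\{y-N,\dots,y-1\}$ and $z\ne z'$ in
$\{y+1,\dots,y+N\}$ with $[x]=[x']$ and $[z]=[z']$. Put
\[
\rho(w)=\begin{cases}
[w+c+x'-x] & \text{if } w+c\le x,\\
[w+c] & \text{if } x\le w+c\le z,\\
[w+c+z'-z] & \text{if } z\le w+c.
\end{cases}
\]
The cases agree where they overlap, which gives \textsf{(a)}, and \textsf{(b)}
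is clear. Condition \textsf{(c)} holds in the middle case by regularity, and in
the other two since $x'-x$ and $z'-z$ are not multiples of~$N$. The Claim is
proved.

Take the fan whose root $o$ is related to every row by each~$S_i$. Evaluate the
variables of $\Fi$ at $(w,\rho)$ as in $\rho(w)$, and at $(w,o)$ as
at~$\pi(w)$. Then $(w,\rho)$ agrees with $\rho(w)$ on all subformulas of~$\Fi$.
For large $w$ this follows from \textsf{(b)}. For the other $w$ it follows from
\textsf{(a)} by downward induction, since the subformulas true at a point of a
row, or of~$H$, are determined by the variables true there and the subformulas
true at the next point. Finally, by \textsf{(c)}, the Claim and induction on
formulas, $(w,o)$ agrees with $\pi(w)$ on the subformulas of~$\Fi$. So $\Fi$ is
satisfied in this product.
\end{proof}

\section{Conclusions and further research}

We have axiomatized the products of dynamic and common knowledge logics with
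$\SV_m$ and with $\bK_m$, and shown that they have the FMP. The induction axiom
suffices for $\SV_m$, where threads are definable. For $\bK_m$ it has to be
supplemented by infinitely many axioms. Theorem~\ref{T:nfa} does not cover
languages with tests, and Theorem~\ref{T:ptl} bounds the length of axioms rather
than the number of variables.

\medskip\noindent
\textbf{Problem 1.} \emph{Can $\PDL\times\bK$ with tests, or $\PTL\times\bK$, be
axiomatized in finitely many variables?}

\medskip
In the logic of belief $\mathbf{KD45}_m$, the successors of a point see each
other, but need not see the point itself. Neither of our arguments applies to
this case as it stands.

\medskip\noindent
\textbf{Problem 2.} \emph{Is $\bK_n^C\times\mathbf{KD45}_m$ finitely
axiomatizable for $m\ge2$?}

\medskip\noindent
\textbf{Problem 3.} \emph{Is the incomplete logic $[\PDL,\bK]$ decidable?}

\appendix
\section{Appendix}

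\subsection{On paths in coherent frames}\label{A:sound}

\begin{proof}[Proof of Lemma~\ref{L:sound}]
We use induction on~$\alpha$, for all $\psi$ at once. For a letter, this is
coherence. For tests and unions, use their axioms.

An $(\alpha\circ\beta)$-path splits at a point $b'$ into an $\alpha$-path and a
$\beta$-path. The induction hypothesis gives $\DX\beta\psi\in\lambda(b')$, and
then $\DX\alpha\DX\beta\psi\in\lambda(b)$. So
$\DX{\alpha\circ\beta}\psi\in\lambda(b)$.

An $\alpha^+$-path splits at points $b=b_0,\dots,b_r=c$, $r\ge1$, into
$\alpha$-paths. We get $\DX\alpha\psi\in\lambda(b_{r-1})$, whence
$\DX{\alpha^+}\psi\in\lambda(b_{r-1})$. If $\DX{\alpha^+}\psi\in\lambda(b_j)$
and $j>0$, then $\DX\alpha\DX{\alpha^+}\psi\in\lambda(b_{j-1})$, whence
$\DX{\alpha^+}\psi\in\lambda(b_{j-1})$. All these formulas belong to~$\Gamma$,
since $\Gamma$ is closed.
\end{proof}

\subsection{On unravelling a tower into a product}\label{A:tower}

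\begin{proof}[Proof of Lemma~\ref{L:tower}]
For threads $s,t$, write $s\prec_it$ if $t=(s,i,b)$ for some~$b$. Let $S_i$ be
$\prec_i$ if $L'=\bK_m$, and the equivalence relation generated by $\prec_i$ if
$L'=\SV_m$. Let $\widehat M$ be the model on $(P^L,(S_i)_i)$ in which $p$ is
true at $s$ iff $p\in\lambda(s)$.

\step{(1)} \emph{If $s$ has length $k$, $\psi\in\Gamma$ and
$\vd(\psi)\le d-k$, then $\widehat M,s\models\psi$ iff $\psi\in\lambda(s)$.}

We use induction on~$\psi$. The Boolean cases are clear.

Consider $\DX\alpha\psi$. Paths in $P^L$ preserve the length of threads, so the
induction hypothesis applies along them to $\psi$ and to the tests of~$\alpha$.
The `if' part follows from saturation. For the `only if' part, observe that,
by~\eqref{E:closure}, the last components of a path in $P^L$ form a path
in~$F_k^L$. Then use \textsf{(T1)} and Lemma~\ref{L:sound}.

Consider $\VD_i\psi$; then $k<d$. For $\bK_m$, use \textsf{(T3)}. For $\SV_m$,
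let $t$ be the $\prec_i$-predecessor of $s$ if there is one, and $t=s$
otherwise. Consecutive indices in a thread are distinct, so the $S_i$-class of
$s$ consists of $t$ and the threads $(t,i,b')$, where $b'$ is any
$\to_i$-successor of the last component of~$t$. They have length at most $k+1$,
so the induction hypothesis for $\psi$ applies to them. By \textsf{(T4)}, their
labels agree on~$\VD_i\psi$. By \textsf{(T3)} and \textsf{(T4)}, the labels
contain $\VD_i\psi$ iff one of them contains~$\psi$.

In particular, $\Fi$ is true in $\widehat M$ at the thread~$(b_0)$.

\step{(2)} \emph{The first component.} We build a $\Sigma$-frame $U$ and a map
$\rho_0\colon U\to P$. Start with one point, mapped to~$(b_0)$. For every point
$u$ already built, every $e\in\Sigma^\pm$ and every $t$ with $\rho_0(u)R_et$,
add countably infinitely many new points $u'$ with $uR_eu'$ and $\rho_0(u')=t$.
After $\omega$ rounds we obtain a frame $U$ that is a tree, if the directions of
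edges are ignored. By \textsf{(T1)}, $U$ validates the seriality axioms of~$L$.
Hence $U^L$ is an $L$-frame.

A \emph{run} is a map $\rho\colon U\to P$ that preserves the relations and has
the following property: if $\rho(u)R_et$, then there are infinitely many $u'$
with $uR_eu'$ and $\rho(u')=t$. Thus $\rho_0$ is a run. By~\eqref{E:closure},
every run is a p-morphism from $U^L$ into~$P^L$. Write $\rho\prec_i\rho'$ if
$\rho(w)\prec_i\rho'(w)$ for all $w\in U$.

\step{(3)} \emph{If $\rho$ is a run and $\rho(u)\prec_it$, then there is a run
$\rho'$ with $\rho\prec_i\rho'$ and $\rho'(u)=t$.}

We define $\rho'$ by induction on the distance from~$u$, starting with
$\rho'(u)=t$. Suppose that $\rho'(w)$ has just been defined, with
$\rho(w)\prec_i\rho'(w)$. Since $U$ is a tree, $\rho'$ is defined on at most one
neighbour of~$w$. For each $e$ and each $s$ with $\rho(w)R_es$, put
\[
T_{e,s}=\{t'\mid\rho'(w)R_et'\text{ and }s\prec_it'\}.
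\]
This set is finite, and it is nonempty by \textsf{(T2)}. There are infinitely
many $R_e$-successors $w'$ of $w$ such that $\rho(w')=s$ and $\rho'(w')$ is
still undefined. Let $\rho'$ map them onto $T_{e,s}$, taking each value
infinitely often. This defines $\rho'$ on all neighbours of~$w$. Every
$R_e$-successor of $\rho'(w)$ belongs to some~$T_{e,s}$, so the resulting map is
a run.

\step{(4)} \emph{The second component.} Let $V$ be the set of runs reachable
from $\rho_0$ along the relations~$\prec_i$. Define $S_i$ on $V$ from $\prec_i$
in the same way as on~$P$. Then $V$ is an $L'$-frame, and it is a fan in the
case stated in the lemma. Put $f(u,\rho)=\rho(u)$.

By (2), $f$ satisfies the back and forth conditions for the relations~$R^L_e$.
By (3), it satisfies them for~$\prec_i$. It also satisfies them for the converse
of~$\prec_i$: if $s\prec_i\rho(u)$, then $\rho\ne\rho_0$, and the predecessor
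$\rho''$ of $\rho$ in $V$ has $\rho''\prec_i\rho$ and $\rho''(u)=s$. Hence $f$
is a p-morphism from $U^L\times V$ into the finite frame of~$\widehat M$. Its
image contains $(b_0)$ and is closed under all $R^L_e$ and~$S_i$. By (1), $\Fi$
is satisfiable in this image, and therefore in $U^L\times V$.
\end{proof}

\end{document}
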